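\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\cR{{\mathcal R}}
\def\cC{{\mathcal C}}
\def\cS{{\mathcal S}}
\def\om{{\omega}}
\def\la{{\lambda}}
\def\ga{{\gamma}}
\def\eps{{\varepsilon}}
\def\Sg{{\Sigma_g}}
\def\lra{{\longrightarrow}}
\newcommand\Symp{\operatorname{Symp}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\id{\operatorname{id}}
\newcommand\vol{\operatorname{vol}}
\newcommand\supp{\operatorname{supp}}
\newcommand\BG{\mathrm{B}\Gamma}

\begin{document}
\title[Toral cycles with area-preserving holonomy]
{Toral cycles with area-preserving holonomy and a problem of Kotschick and Morita}
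\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotschick and Morita mapped the second homology of the discrete group of
area-preserving diffeomorphisms of a closed surface onto
$\bZ\oplus S^2_\bQ\bR$, and asked whether this map is an isomorphism. We show
that the answer is negative for diffeomorphisms of class $C^r$, for every real
$r>1$, and for smooth diffeomorphisms in every Denjoy--Carleman class with
weights at least $e^{m^2}$. In each case the kernel has the rank of the
continuum in every genus. The union of the latter classes is the full smooth
group, for which the question remains open. The new homology classes are tori of
commuting Hamiltonian diffeomorphisms. They exist in every degree at least two
on every closed symplectic manifold, and they survive in the classifying space
for transversely symplectic foliations.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

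The subject of this paper is the homology of groups of symplectomorphisms, which
are always given the discrete topology. We shall construct flat bundles over tori
that do not bound, although the known characteristic classes cannot distinguish
them from the product bundle.

Let $\Symp\Sg$ be the group of smooth area-preserving diffeomorphisms of a closed
oriented surface of genus $g\geq 2$. Kotschick and Morita~\cite{KM05,KM07} found
two invariants of $2$-cycles in this group. One is the first
Mumford--Morita--Miller class $e_1$. The other is a class $\tilde\alpha$ obtained
by squaring the extended flux homomorphism. Together they define a homomorphism
\begin{equation}\label{eq:theta}
\Theta\colon H_2(\Symp\Sg;\bZ)\lra \bZ\oplus S^2_\bQ\bR \ ,
\end{equation}
which is onto for $g\geq 3$. Problem~23 of~\cite{KM07} asks whether the homology
of $\Symp\Sg$ stabilizes, and whether~\eqref{eq:theta} describes the second
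homology completely. Nariman~\cite{N20} proved stability. He also showed that,
for $g\geq 4$ and after inverting $6$, the second homology is the fourth homology
of Haefliger's classifying space for codimension two foliations with a transverse
area form. To our knowledge, no element of infinite order in the kernel of
$\Theta$ has been found for diffeomorphisms of any class of differentiability.

The question is an area-preserving counterpart of the Haefliger--Thurston
conjecture, see~\cite{N22}. For surfaces, that conjecture predicts that making
the diffeomorphism group discrete does not change its second homology. It is made
for finite differentiability as well, and Tsuboi~\cite{Tsuboi} proved it in class
$C^1$.

We prove that $\Theta$ has a very large kernel in class $C^r$ for every real
$r>1$. We prove the same for all sufficiently large Denjoy--Carleman classes.
These consist of smooth maps, and the corresponding groups form a directed family
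whose union is $\Symp\Sg$. We do not decide whether our homology classes survive
in the union. Thus the problem for $\Symp\Sg$ itself is not settled here. Our
results do show that a positive answer cannot come from a construction that
preserves any one of these classes.

No characteristic class is used to detect the new cycles. The Lie algebra of
Hamiltonian functions carries the invariant polynomials $\int H^k\om^n$, studied
by Reznikov~\cite{Reznikov}. For $k=2$ this gives the space of surface group
actions a $2$-form, as in the work of Goldman~\cite{Goldman}. By Stokes' theorem
the form vanishes on a family of cycles that bound a family of chains depending
differentiably on the parameters. In algebraic geometry, a similar vanishing is
the starting point of Mumford's theorem on zero-cycles~\cite{Mumford}.

In our situation the bounding chains range over spaces of infinite dimension, and
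nothing forces them to depend differentiably on the cycles. We therefore replace
the vanishing by an inequality for finite differences, and then count. There are
too few chains of a given regularity for all of them to be far apart. Counting of
this kind goes back to the work of Vitushkin and Kolmogorov on superpositions of
functions, see~\cite{KT}. For other, one-dimensional, obstructions that depend on
regularity, see Mather~\cite{Mather} and Kim and Koberda~\cite{KK}.

Section~\ref{s:main} states the results. In Section~\ref{s:finite} we reduce a
homological relation to a finite system of equations and an inequality.
Section~\ref{s:var} compares nearby solutions of such a system and counts them.
The cycles are constructed in Section~\ref{s:twists}, and the proofs are completed
in Section~\ref{s:proofs}. Section~\ref{s:misc} discusses what remains open. A
combinatorial statement is proved in the appendix.

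\section{Statement of the main results}\label{s:main}

\begin{definition}\label{def:class}
A {\it regularity class} $\cR$ is one of the following.

(i) The class $C^r$, for a real number $r>1$. Write $r=m+\alpha$ with $m$ an
integer and $0<\alpha\leq 1$. A map on a ball has {\it size at most $A$} if its
partial derivatives of order at most $m$ are bounded by $A$, and those of order
$m$ are $\alpha$-H\"older with constant $A$. For integers $r$, the class $C^r$
has its usual meaning.

(ii) The Denjoy--Carleman class $C^L$, where $L=(L_m)_{m\geq0}$ is a sequence
such that $L_0=1$, $L_m/m!$ is logarithmically convex, and $L_m\geq e^{m^2}$. A
smooth map $\ga$ on a ball has {\it size at most $A$} if
$$
|\partial^\beta\ga|\leq A^{|\beta|+1}L_{|\beta|}
$$
for all multi-indices $\beta$. A map is of class $C^L$ if it has finite size
locally.
\end{definition}

These classes contain the real analytic maps and are closed under composition;
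for~(ii) see~\cite{BM}. A local symplectomorphism is said to be of class $\cR$ if
it and its inverse are. The sequence $L_m=e^{m^2}$ is an example of~(ii). Any
finite set of smooth maps on compact balls lies in some class $C^L$, and any two
such classes lie in a third.

Let $(X,\om)$ be a closed connected symplectic manifold of dimension $2n$. We fix
a real analytic structure for which $\om$ is analytic~\cite{KL}, and use only
analytic Darboux charts. Let $\Symp^\cR X$ be the group of symplectomorphisms of
class $\cR$.

The homomorphism $\Theta$ is defined on $H_2(\Symp^\cR\Sg;\bZ)$. Indeed, $e_1$
comes from the mapping class group, and $\tilde\alpha$ is determined by the
extended flux class in $H^1(\Symp\Sg;H^1(\Sg;\bR))$. Normalize the area to be
$2g-2$. Up to sign, the flux class is then the component of $e+v$ in this group,
where $e$ is the vertical Euler class and $v$ the transverse symplectic class of
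the universal flat bundle~\cite{KM05,KM07}. This description needs only one
derivative.

\begin{theorem}\label{th:surface}
For every regularity class $\cR$ and every $g\geq 2$, the kernel of
$$
\Theta\colon H_2(\Symp^\cR\Sg;\bZ)\lra\bZ\oplus S^2_\bQ\bR
$$
contains a free abelian group whose rank is the cardinality of the continuum. It
has a basis represented by pairs of commuting Hamiltonian diffeomorphisms supported
in a disk.
\end{theorem}

This is a special case of a result that holds in all degrees and dimensions. Let
$\BG_{2n}^\cR$ be Haefliger's classifying space~\cite{Haefliger} for the groupoid
of germs of symplectomorphisms of $\bR^{2n}$ of class $\cR$. Taking total spaces
of flat bundles gives a homomorphism
\begin{equation}\label{eq:total}
H_k(\Symp^\cR X;\bZ)\lra H_{2n+k}(\BG_{2n}^\cR;\bZ) \ .
\end{equation}
A commuting $k$-tuple $f=(f_1,\ldots,f_k)$ in $\Symp^\cR X$ defines a flat bundle
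$E_f\to T^k$, and hence a class $[f]$ in the left-hand group. We write $[E_f]$
for its image.

\begin{theorem}\label{th:main}
Let $\cR$ be a regularity class and $k\geq 2$. There are continuum many commuting
$k$-tuples $f$ of Hamiltonian diffeomorphisms of $X$ of class $\cR$, supported in
any prescribed ball, such that the classes
$$
[E_f]\in H_{2n+k}(\BG_{2n}^\cR;\bQ)
$$
are linearly independent. In particular, the classes $[f]$ are linearly independent
in $H_k(\Symp^\cR X;\bQ)$.

If $\cR=C^r$, the tuples can be chosen of class $C^s$ for any given $s$ with
$$
r\leq s<r+\frac{r-1}{k} \ .
$$
\end{theorem}

Theorem~\ref{th:surface} follows at once by taking $n=1$ and $k=2$. A
diffeomorphism supported in a disk has trivial mapping class, so $e_1$ vanishes on
our tori. Every class in $H_1(\Sg;\bZ)$ is represented by loops outside the disk,
and along these loops the bundle and its foliation are products. Hence the extended
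flux class vanishes on the tori, and so does $\tilde\alpha$. Since the classes are
detected in $\BG_2^\cR$, they cannot be killed by increasing the genus.

The theorem also has a homotopical form.

\begin{corollary}\label{cor:pi}
For every regularity class $\cR$ and every $q\geq 2n+2$, the vector space
$\pi_q(\BG_{2n}^\cR)\otimes\bQ$ has dimension at least the cardinality of the
continuum.
\end{corollary}

From now on $\cR$, $n$ and $k\geq2$ are fixed. We identify an open set in the
prescribed ball with an open set in $\bR^{2n}$ by a Darboux chart. In it we fix a
relatively compact open ball $V_0$ with rational center and radius, and a closed
ball $K\subset V_0$ that does not contain the center of $V_0$. All our tuples
will be supported in the interior of $K$. Extending by the identity, we regard
them as defined on $X$ or on $\bR^{2n}$.

\section{Finite systems attached to homological relations}\label{s:finite}

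We first pass from $\BG_{2n}^\cR$ to a complex with measures as coefficients.
Let $Y$ be $X$ or $\bR^{2n}$. Let $\widetilde\cC_p(Y)$ be the direct sum, over all
$p$-tuples $(\ga_1,\ldots,\ga_p)$ of local symplectomorphisms of $Y$ of class
$\cR$, of the spaces of finite signed measures with compact support in the domain
of $\ga_1\cdots\ga_p$. We write its generators as $[\ga_1|\cdots|\ga_p]\mu$ and set
\begin{align*}
\partial\,[\ga_1|\cdots|\ga_p]\mu=\ &[\ga_2|\cdots|\ga_p]\mu
+\sum_{i=1}^{p-1}(-1)^i[\ga_1|\cdots|\ga_i\ga_{i+1}|\cdots|\ga_p]\mu\\
&+(-1)^p[\ga_1|\cdots|\ga_{p-1}](\ga_p)_*\mu \ .
\end{align*}
The complex $\cC_*(Y)$ is the quotient by the span of the differences
\begin{equation}\label{eq:elem}
[\ga_1|\cdots|\ga_p]\mu-[\ga'_1|\cdots|\ga'_p]\mu \ ,
\end{equation}
in which each $\ga_i'$ agrees with $\ga_i$ near $\ga_{i+1}\cdots\ga_p(\supp\mu)$.
Put $\vol=\om^n/n!$. For a commuting tuple $f$ supported in the interior of $K$,
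let
$$
z(f)=\sum_{\pi\in\mathfrak S_k}\sgn\pi\ [f_{\pi(1)}|\cdots|f_{\pi(k)}]\vol|_K
\ \in\ \cC_k(\bR^{2n}) \ .
$$

\begin{proposition}\label{prop:edge}
There is a homomorphism $H_{2n+k}(\BG_{2n}^\cR;\bQ)\to H_k(\cC_*(\bR^{2n}))$
which sends $[E_f]$ to $[z(f)]$ for every such tuple $f$.
\end{proposition}
\begin{proof}
By Darboux's theorem, we may replace $\BG_{2n}^\cR$ by the classifying space of
the equivalent groupoid $\Gamma$ of germs of local symplectomorphisms of $X$.
Its homology is that of the double complex of singular chains $S_q(\Gamma_p)$,
where $\Gamma_p$ is the space of composable $p$-tuples of germs~\cite{Segal}. By
subdivision and smoothing, it is enough to use simplices obtained by taking the
germs of a single tuple $(\ga_1,\ldots,\ga_p)$ along a $C^1$ map
$\sigma\colon\Delta^q\to X$.

Send such a simplex to $[\ga_1|\cdots|\ga_p]\,\sigma_*\sigma^*\vol$ if $q=2n$, and
to zero otherwise. The boundary of a $(2n+1)$-simplex gives the zero measure, by
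Stokes' theorem applied to $\phi\vol$ for smooth functions $\phi$. Since the
$\ga_i$ preserve $\vol$, we obtain a chain map to $\cC_*(X)$ that lowers degrees by
$2n$. The fundamental class of $E_f$ corresponds to the generator of
$H_k(\bZ^k;H_{2n}(X))$. With the appropriate orientation, its image is therefore
represented by $\sum\sgn\pi\,[f_{\pi(1)}|\cdots|f_{\pi(k)}]\vol$.

Next choose a partition of $X$ into finitely many Borel sets $Y_i$, each with
closure in the domain of a Darboux chart $\varphi_i$. Take $Y_1=K$, with the given
chart. For a generator of $\cC_p(X)$, split $\mu$ according to the indices
$i_0,\ldots,i_p$ for which $\ga_{j+1}\cdots\ga_p(x)\in Y_{i_j}$. On each part
replace $\ga_j$ by $\varphi_{i_{j-1}}\ga_j\varphi_{i_j}^{-1}$, and push the measure
forward by $\varphi_{i_p}$. This is a chain map $\cC_*(X)\to\cC_*(\bR^{2n})$. The
part of our cycle over $K$ goes to $z(f)$. Near the rest of $X$ all the $f_\nu$ are
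the identity, so the alternating sum cancels there.
\end{proof}

A relation in $\cC_*(\bR^{2n})$ uses only finitely many local maps and finitely
many identities between them. We give a name to this finite information.

\begin{definition}\label{def:scheme}
A {\it scheme} $\cS$ consists of a finite set of indices $a$, an open ball
$V_a\subset\bR^{2n}$ for each index, and finitely many formal relations of the forms
$$
\text{``$a=b$ on $V$''}\quad\text{and}\quad\text{``$c=ab$ on $V$''}\ .
$$
Here $V$ is an open ball contained in $V_a\cap V_b$, respectively in $V_b\cap V_c$.
All balls have rational centers and radii.

A {\it solution} of $\cS$ is a family $\ga=(\ga_a)$ of symplectic embeddings
$\ga_a\colon V_a\to\bR^{2n}$, of class $\cR$ and finite size, that satisfy the
relations. For a relation of the second form this means that $\ga_b(V)\subset V_a$
and $\ga_c=\ga_a\ga_b$ on $V$.

An {\it $\eps$-cocycle at $\ga$} is a family $u=(u_a)$ of bounded continuous
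functions $u_a\colon V_a\to\bR$ such that, for each relation,
$$
|u_a-u_b|\leq\eps\ ,\quad\text{respectively}\quad
|u_c-u_a\circ\ga_b-u_b|\leq\eps \ ,
$$
on $V$. We put $\|u\|=\max_a\sup|u_a|$.
\end{definition}

Given a tuple $f$ and functions $u^i_\nu$ on $V_0$, for $1\leq i,\nu\leq k$, define
\begin{equation}\label{eq:omega}
\Omega_f(u^i_\nu)=\sum_{\pi\in\mathfrak S_k}\sgn\pi\int_K\
\prod_{i=1}^k u^i_{\pi(i)}\circ\big(f_{\pi(i+1)}\cdots f_{\pi(k)}\big)\ \vol \ .
\end{equation}
For $k=2$ this is the expression for Goldman's form at the action $f$ of $\bZ^2$.

\begin{definition}\label{def:cert}
A {\it type} consists of positive integers $A$ and $\ell$, and a scheme $\cS$ with
distinguished indices $(l,\nu)$, for $1\leq l\leq\ell$ and $1\leq\nu\leq k$, such
that $V_{(l,\nu)}=V_0$.

A {\it certificate} of this type for tuples $f^1,\ldots,f^\ell$ consists of a
solution $\ga$ of size at most $A$ with $\ga_{(l,\nu)}=f^l_\nu|_{V_0}$, and numbers
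$q_1=1,q_2,\ldots,q_\ell\in[-A,A]$, such that
\begin{equation}\label{eq:cert}
\Big|\sum_{l=1}^\ell q_l\,\Omega_{f^l}\big(u^i_{(l,\nu)}\big)\Big|
\leq A\,\eps\,\max_i\|u^i\|^{k-1}
\end{equation}
for all $\eps\geq0$ and all $\eps$-cocycles $u^1,\ldots,u^k$ at $\ga$.
\end{definition}

Up to renaming the indices, there are only countably many types.

\begin{proposition}\label{prop:cert}
If $\sum_l q_l z(f^l)$ is a boundary in $\cC_*(\bR^{2n})$, with $q_1=1$, then
$f^1,\ldots,f^\ell$ have a certificate of some type.
\end{proposition}
\begin{proof}
In $\widetilde\cC_k(\bR^{2n})$ we can write
\begin{equation}\label{eq:rel}
\sum_l q_l z(f^l)=\partial y+y' \ ,
\end{equation}
where $y$ is a finite sum of generators and $y'$ is a finite sum of
differences~\eqref{eq:elem}. Let $F$ be the finite set of local maps occurring in
the $z(f^l)$, in $y$, in the faces of $y$, and in $y'$. For $\phi\in F$, let
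$K_\phi$ be a compact subset of its domain containing all the points at which
$\phi$ is evaluated, starting from the supports of the measures.

Cover $K_\phi$ by finitely many compact sets $K_a\subset V_a$, where the $V_a$ are
rational balls with closures in the domain of $\phi$. Put $\ga_a=\phi|_{V_a}$. If
$\phi=f^l_\nu$, we include the index $a=(l,\nu)$, with $K_a=K$ and $V_a=V_0$.

Consider the following finite list of identities, each valid near a compact set
$Z$. We take the identities $\phi''=\phi\phi'$ defining the inner faces of $y$, the
identities $\phi=\phi'$ used in $y'$, and the trivial identities $\phi=\phi$ near
$K_\phi$. Choose one identity and an index for each map in it. The points of $Z$
at which all the arguments lie in the chosen sets $K_a$ form a compact set. Cover
it by finitely many rational balls $V$ on which the identity holds for the chosen
restrictions, and record the resulting relations. Doing this for all choices, we
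get a scheme of which $\ga$ is a solution.

Let $u^1,\ldots,u^k$ be $\eps$-cocycles at $\ga$, and put $U=\max_i\|u^i\|$. Order
the indices. For $\phi\in F$ and $x\in K_\phi$, set $u^i_\phi(x)=u^i_a(x)$, where
$a$ is the first index belonging to $\phi$ with $x\in K_a$. These Borel functions
satisfy $u^i_{\phi''}=u^i_\phi\circ\phi'+u^i_{\phi'}$, respectively
$u^i_\phi=u^i_{\phi'}$, up to an error $\eps$ on the relevant sets $Z$. Evaluate
both sides of~\eqref{eq:rel} by the rule
$$
[\phi_1|\cdots|\phi_k]\mu\longmapsto
\int\prod_{i=1}^k u^i_{\phi_i}\circ(\phi_{i+1}\cdots\phi_k)\ d\mu \ .
$$

A difference~\eqref{eq:elem} gives at most $k\eps U^{k-1}$ times the mass of $\mu$.
For the boundary of $[\phi_1|\cdots|\phi_{k+1}]\mu$, put
$v^i_j=u^i_{\phi_j}\circ(\phi_{j+1}\cdots\phi_{k+1})$ and
$$
P_j=\prod_{i\leq j}v^i_i\prod_{i>j}v^i_{i+1}\qquad(0\leq j\leq k)\ .
$$
The two outer faces have integrands $P_0$ and $P_k$. The $j$-th inner face has
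integrand $P_{j-1}+P_j$, up to an error $\eps U^{k-1}$. The alternating sum
telescopes, so we get the same bound again. Hence the right-hand side
of~\eqref{eq:rel} has value $O(\eps U^{k-1})$.

By the trivial identities, $u^i_{f^l_\nu}$ differs from $u^i_{(l,\nu)}$ by at most
$\eps$ on $K$. So the value of the left-hand side differs by $O(\eps U^{k-1})$ from
the sum in~\eqref{eq:cert}. The implied constants do not depend on $\eps$ or on the
$u^i$, and we take $A$ large enough.
\end{proof}

\section{Differences of solutions}\label{s:var}

In this section we fix a scheme $\cS$ and an integer $A\geq1$. Solutions have size
at most $A$, and $C$ denotes constants depending only on $\cS$, $A$ and $\cR$.

Let $\la=\frac12\om(x,dx)$ be the standard primitive of $\om$ on $\bR^{2n}$. Its
integral over the segment $[x,y]$ is $\frac12\om(x,y)$. Its integral over a loop is
at most the square of the length of the loop, as one sees by moving the origin onto
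the loop.

For a solution $\ga$, let $S_a$ be the function on $V_a$ that vanishes at the
center and satisfies
$$
dS_a=\ga_a^*\la-\la \ .
$$
For each relation, the function $S_a-S_b$, respectively
$S_c-S_a\circ\ga_b-S_b$, is a constant $\kappa$ on $V$. These constants are the
local form of the cocycle of Ismagilov, Losik and Michor~\cite{ILM}.

Let $\ga'$ be a second solution, with functions $S_a'$ and constants $\kappa'$. We
define the {\it difference} $u=u(\ga,\ga')$ by
\begin{equation}\label{eq:u}
u_a=S_a'-S_a-\tfrac12\om(\ga_a,\ga_a') \ .
\end{equation}
To first order, it is the Hamiltonian function of the passage from $\ga_a$ to
$\ga_a'$.

\begin{lemma}\label{lem:var}
Suppose that $|\ga_a'-\ga_a|\leq\rho$ for all $a$. Then $|du_a|\leq C\rho$, and $u$
is an $\eps$-cocycle at $\ga$ with $\eps=C\rho^2+\max|\kappa'-\kappa|$.
\end{lemma}
\begin{proof}
Differentiating~\eqref{eq:u} gives
$$
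du_a=\tfrac12\om(\ga_a'-\ga_a,\ d\ga_a+d\ga_a') \ ,
$$
which proves the first claim. For a relation of the first form,
$u_a-u_b=\kappa'-\kappa$ on $V$.

For a relation of the second form, let $x\in V$, and put $y=\ga_b(x)$ and
$y'=\ga_b'(x)$. The segment $[y,y']$ lies in $V_a$, and
$$
S_a'(y')-S_a'(y)+\int_{[y,y']}\la=\int_{\ga_a'[y,y']}\la \ .
$$
Substituting this in the definitions, we find
\begin{align*}
u_c(x)&-u_a(y)-u_b(x)\\
&=\kappa'-\kappa+\int_{[\ga_ay,\,\ga_a'y]}\la+\int_{\ga_a'[y,y']}\la
+\int_{[\ga_a'y',\,\ga_ay]}\la \ .
\end{align*}
The three paths form a loop of length at most $C\rho$.
\end{proof}

We measure the accuracy of Taylor expansion at the scale $1/R$ by the function
$$
\psi(R)=R^{-r}\quad\text{if }\cR=C^r\ ,\qquad
\psi(R)=\inf_{m}L_mR^{-m}\quad\text{if }\cR=C^L\ .
$$
In both cases, for large $R$,
\begin{equation}\label{eq:psi}
e^{-(\log R)^2}\leq\psi(R)\leq R^{-1} \ .
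\end{equation}
In the second case the infimum is attained at some $m\leq\log R$, because
$L_mR^{-m}>1$ for all larger $m$.

\begin{proposition}\label{prop:count}
For large $R$, the solutions can be divided into at most
$$
\exp\big(CR^{2n}(\log R)^{2n+2}\big)
$$
sets such that, for $\ga$ and $\ga'$ in the same set, $u=u(\ga,\ga')$ is a
$C\psi(R)^2$-cocycle at $\ga$ with $\|u\|\leq C\psi(R)/R$.
\end{proposition}
\begin{proof}
In each $V_a$ choose a set of at most $CR^{2n}$ points such that every point of
$V_a$ is within distance $(2nAR)^{-1}$ of one of them. Within this distance,
$\ga_a$ differs by at most $C\psi(R)$ from a Taylor polynomial. For $C^r$ we use
the polynomial of degree $m$, where $r=m+\alpha$. For $C^L$ we use the polynomial
of degree $m-1$, where $m$ realizes the infimum defining $\psi(R)$. The remainder
in each component is then at most $AL_mR^{-m}$.

In either case the degree is at most $\log R$. The derivatives that occur are
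bounded by $\exp(C(\log R)^2)$. For $C^L$ this follows from
$L_j\leq L_m\leq R^m$ for $j\leq m$.

Record, to within $\psi(R)^2$, these derivatives and the values of $S_a$ at all the
chosen points, as well as all the constants $\kappa$. There are at most
$CR^{2n}(\log R)^{2n}$ numbers to record. By~\eqref{eq:psi}, each has at most
$\exp(C(\log R)^2)$ possible records. We put two solutions in the same set if all
their records agree.

For two such solutions $|\ga_a'-\ga_a|\leq C\psi(R)$, so Lemma~\ref{lem:var} shows
that $u$ is a $C\psi(R)^2$-cocycle and that $|du_a|\leq C\psi(R)$. At the chosen
points $|u_a|\leq C\psi(R)^2$, since $\om(\ga_a,\ga_a')=\om(\ga_a,\ga_a'-\ga_a)$.
Integrating $du_a$ from the nearest chosen point and using~\eqref{eq:psi} gives the
bound on $\|u\|$.
\end{proof}

\section{Commuting twists}\label{s:twists}

Let $h(x)=\exp(-1/(1-|x|^2))$ for $|x|<1$, and $h(x)=0$ otherwise. We use the
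convention $\iota_{X_H}\om=dH$ for Hamiltonian vector fields. The flow $\phi_\tau$
of $h$ rotates $x$ through an angle proportional to $\tau$ and depending on $|x|$.
Both $h$ and $(\tau,x)\mapsto\phi_\tau(x)$ are of Gevrey class $2$. Hence, for
$|\tau|\leq1$ and $|\beta|=m$,
$$
|\partial^\beta(\phi_\tau-\id)|\leq|\tau|\,C_0^{m+1}\,m!^2 \ .
$$

A {\it cell} is a closed ball $Q$, say with center $x_Q$ and radius $\delta$. Put
$h_Q(x)=h((x-x_Q)/\delta)$. The time-one map of $\pm\eta h_Q$ is a rescaled copy of
$\phi_{\pm\eta\delta^{-2}}$. We call it a {\it twist of amplitude $\eta$}. Suppose
that $\eta\leq\delta^2$, and let $f$ be a product of twists of amplitude $\eta$ in
pairwise disjoint cells of radius $\delta$. Then
\begin{equation}\label{eq:twist}
|\partial^\beta(f-\id)|\leq\eta\,\delta^{-m-1}C_0^{m+1}\,m!^2
\qquad(|\beta|=m)\ .
\end{equation}
After enlarging $C_0$, the same estimate holds for the Hamiltonian vector field
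generating $f$.

If $\cR=C^r$, let $\|\cdot\|_*$ be the $C^s$ norm, with $s$ as in
Theorem~\ref{th:main}. If $\cR=C^L$, let
$\|F\|_*=\sup_\beta\sup|\partial^\beta F|/L_{|\beta|}$.

\begin{lemma}\label{lem:scales}
There is a sequence of triples $(\delta,R,\eta)$ of positive numbers along which
$\delta\to0$, $R\to\infty$, and the four quantities
$$
\delta^{2n}R^{2n}(\log R)^{2n+2}\ ,\qquad
\frac{\psi(R)^{k+1}}{R^{k-1}\eta^{k}}\ ,\qquad
\frac{\eta}{\delta^{2}}\ ,\qquad \|f-\id\|_*
$$
tend to zero. The last limit is uniform over products $f$ of twists as above, and
holds also for their generating vector fields.
\end{lemma}
\begin{proof}
Suppose that $\cR=C^r$. Choose $s'$ with $s<s'<r+(r-1)/k$. The second inequality
says that $k(s'+1)<(k+1)r+k-1$. We can therefore choose $0<\theta<1$ with
$$
k(s'+1)<\theta\big((k+1)r+k-1\big) \ .
$$
Put $R=\delta^{-\theta}$ and $\eta=\delta^{s'+1}$, and let $\delta\to0$. The first
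three limits are immediate. Interpolating in~\eqref{eq:twist} gives
$\|f-\id\|_*=O(\delta^{s'-s})$.

Suppose that $\cR=C^L$, and put
$$
w(t)=-\log\psi(e^t)=\sup_m\,(mt-\log L_m) \ .
$$
Then $w(t)/t\to\infty$ and $w(t)\leq t^2/4$. There are arbitrarily large $t$ with
\begin{equation}\label{eq:slow}
w(t+\sqrt t\,)\leq\Big(1+\frac1{2k}\Big)w(t) \ .
\end{equation}
Otherwise $w$ would grow exponentially in $j$ along a sequence
$t_{j+1}=t_j+\sqrt{t_j}$, whereas $t_j=O(j^2)$. For such $t$ put
$$
R=e^t\ ,\qquad\delta=e^{-t-\sqrt t/2}\ ,\qquad
\eta=\delta^3\,\psi\big(e^{t+\sqrt t}\big) \ .
$$
The first quantity is $e^{-n\sqrt t}t^{2n+2}$, and the third is at most $\delta$.
By~\eqref{eq:slow}, the logarithm of the second is at most $-w(t)/2+O(t)$.

For the fourth, let $t$ be large. If $m\leq3t$, then $C_0m^2\leq e^{\sqrt t/2}$, so
$$
\delta^{-m}C_0^m\,m!^2\leq e^{m(t+\sqrt t)}\leq L_m/\psi\big(e^{t+\sqrt t}\big) \ .
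$$
If $m>3t$, then both $\delta^{-m}$ and $C_0^m\,m!^2$ are at most $e^{m^2/2}$, so
their product is at most $L_m$. In both cases~\eqref{eq:twist} is at most
$C_0\delta^2L_m$.
\end{proof}

Choose pairwise disjoint closed balls $B_1,B_2,\ldots$ in the interior of $K$,
converging to a point of the interior that lies in none of them. For small $\delta$
the ball $B_j$ contains $N$ pairwise disjoint cells of radius $\delta$, with
$N\delta^{2n}$ bounded below by a positive constant depending only on $B_j$.

Taking the triples successively far enough along the sequence of
Lemma~\ref{lem:scales}, we obtain triples $(\delta_j,R_j,\eta_j)$ and $N_j$ disjoint
cells of radius $\delta_j$ in $B_j$ with the following properties. The amplitudes
$\eta_j$ decrease, $\eta_j\leq\delta_j^2/j$, the norms $\|\cdot\|_*$ in the lemma
are at most $2^{-j}$, and as $j\to\infty$
\begin{align}
R_j^{2n}(\log R_j)^{2n+2}+N_1+\cdots+N_{j-1}&=o(N_j) \ ,\label{eq:few}\\
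\psi(R_j)^{k+1}R_j^{1-k}+\eta_{j+1}^k&=o\big(\eta_j^k\delta_j^{2n}N_j\big) \ .
\label{eq:small}
\end{align}

A {\it pattern at level $j$} assigns a vector $\xi(Q)\in\{\pm1\}^k$ to each of the
$N_j$ cells $Q$ in $B_j$. Let $\Xi_j$ be the set of these patterns. A {\it code} is
a sequence $\xi=(\xi_j)$ with $\xi_j\in\Xi_j\cup\{0\}$. For $1\leq\nu\leq k$, let
$f^\xi_\nu$ be the time-one map of
$$
H^\xi_\nu=\sum_j\eta_j\sum_{Q\subset B_j}\xi_j(Q)_\nu\,h_Q \ .
$$
The series for the Hamiltonian vector field and for $f^\xi_\nu-\id$ converge in the
norm $\|\cdot\|_*$, and the inverse of $f^\xi_\nu$ is $f^{-\xi}_\nu$. Thus
$f^\xi_\nu$ is a Hamiltonian diffeomorphism of class $C^s$, respectively $C^L$. On
each cell, all these maps belong to the flow of $h_Q$. Hence
$f^\xi=(f^\xi_1,\ldots,f^\xi_k)$ is a commuting tuple.

For $\zeta^0,\ldots,\zeta^k\in\Xi_j\cup\{0\}$ put
$$
\Delta(\zeta^0,\ldots,\zeta^k)=\sum_{Q\subset B_j}
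\det\big(\zeta^1(Q)-\zeta^0(Q),\ \ldots,\ \zeta^k(Q)-\zeta^0(Q)\big) \ .
$$

\begin{proposition}\label{prop:value}
Let $\xi^0,\ldots,\xi^k$ be codes that agree at all levels below $j$. Let $u^i_\nu$
be the difference~\eqref{eq:u} of the maps $f^{\xi^0}_\nu$ and $f^{\xi^i}_\nu$ on
$V_0$. Then
$$
\Omega_{f^{\xi^0}}(u^i_\nu)=\eta_j^k\delta_j^{2n}
\Big(\Delta(\xi^0_j,\ldots,\xi^k_j)\int h^k\vol\ +\ o(N_j)\Big)
$$
as $j\to\infty$, uniformly in the codes.
\end{proposition}
\begin{proof}
Let $f$ be the time-one map of $H=H^\xi_\nu$. The Lie derivative of $\la$ along
$X_H$ is $d(\la(X_H)+H)$. Therefore $f^*\la-\la=dS$, where $S(x)$ is the sum of
$H(x)$ and the integral of $\la$ along the orbit from $x$ to $f(x)$. This function
vanishes off the cells, and in particular at the center of $V_0$. So it is the
primitive used in~\eqref{eq:u}.

Let $f'$ be the time-one map of $H'=H^{\xi'}_\nu$. The difference of $f$ and $f'$
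vanishes off the cells, and on every cell where the two codes agree. At a point $x$
of a cell of level $j'$, it equals $H'(x)-H(x)$ plus the integral of $\la$ around a
loop. The loop consists of an arc of an orbit from $f(x)$ to $f'(x)$ and its chord,
so it has length $O(\eta_{j'}/\delta_{j'})$. Hence, on a cell $Q$ of level $j'$,
$$
u^i_\nu=\eta_{j'}\Big(\big(\xi^i_{j'}(Q)-\xi^0_{j'}(Q)\big)_\nu\,h_Q
+O(\eta_{j'}\delta_{j'}^{-2})\Big) \ .
$$

The maps in~\eqref{eq:omega} preserve every cell $Q$ and every function $h_Q$. The
levels below $j$ contribute nothing. A cell $Q$ of level $j$ contributes
$\eta_j^k\delta_j^{2n}$ times
$$
\det\big(\xi^1_j(Q)-\xi^0_j(Q),\ldots,\xi^k_j(Q)-\xi^0_j(Q)\big)\int h^k\vol\ +\
O(1/j) \ .
$$
The levels above $j$ contribute $O(\eta_{j+1}^k)$ in total, which is absorbed in
the error term by~\eqref{eq:small}.
\end{proof}

The last ingredient says that $\Delta$ cannot be small on a set of patterns unless
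that set is exponentially thin. This is where $k\geq2$ is needed.

\begin{proposition}\label{prop:dense}
There is a constant $\eps_k>0$, depending only on $k$, with the following property.
Every subset of $\Xi_j$ with at least $e^{-\eps_kN_j}|\Xi_j|$ elements contains
patterns $\zeta^0,\ldots,\zeta^k$ such that
$\Delta(\zeta^0,\ldots,\zeta^k)\geq N_j$.
\end{proposition}

The proof is given in the appendix.

\section{Proof of the main results}\label{s:proofs}

Fix a type, with data $\cS$, $A$ and $\ell$. Call a pattern $\zeta\in\Xi_j$
{\it exceptional} for this type if there are codes $\xi^{(1)},\ldots,\xi^{(\ell)}$
with
$$
\xi^{(1)}_j=\zeta\ ,\qquad\xi^{(2)}_j=\cdots=\xi^{(\ell)}_j=0 \ ,
$$
such that the tuples $f^{\xi^{(1)}},\ldots,f^{\xi^{(\ell)}}$ have a certificate of
this type. Nothing is required of the codes at the other levels.

\begin{proposition}\label{prop:exc}
For each type, the proportion of exceptional patterns in $\Xi_j$ tends to zero as
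$j\to\infty$.
\end{proposition}
\begin{proof}
For every exceptional pattern, choose codes and a certificate. Put two exceptional
patterns in the same group if their codes agree at all levels below $j$ and their
solutions lie in the same set of Proposition~\ref{prop:count}, for $R=R_j$.
By~\eqref{eq:few}, the number of groups is $e^{o(N_j)}$. It therefore suffices to
show that, for large $j$, every group has fewer than $e^{-\eps_kN_j}|\Xi_j|$
elements.

Suppose that some group is at least this large. By Proposition~\ref{prop:dense}, it
contains $\zeta^0,\ldots,\zeta^k$ with $\Delta(\zeta^0,\ldots,\zeta^k)\geq N_j$.
Let $\ga^0,\ldots,\ga^k$ be the solutions in their certificates, and put
$u^i=u(\ga^0,\ga^i)$. Let $f^l$ and $q_l$ be the tuples and coefficients of the
certificate chosen for $\zeta^0$. We estimate
$$
T=\sum_{l=1}^\ell q_l\,\Omega_{f^l}\big(u^i_{(l,\nu)}\big)
$$
in two ways.

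By Proposition~\ref{prop:count}, the $u^i$ are $C\psi(R_j)^2$-cocycles at $\ga^0$,
of norm at most $C\psi(R_j)/R_j$. So~\eqref{eq:cert} and~\eqref{eq:small} give
$$
|T|=O\big(\psi(R_j)^{k+1}R_j^{1-k}\big)=o\big(\eta_j^k\delta_j^{2n}N_j\big) \ .
$$
On the other hand, Proposition~\ref{prop:value} applies to each summand of $T$. For
$l>1$ the codes vanish at level $j$, so the corresponding value of $\Delta$ is zero.
Since $q_1=1$ and $|q_l|\leq A$, we obtain
$$
T\geq\eta_j^k\delta_j^{2n}N_j\Big(\int h^k\vol\ -\ o(1)\Big) \ .
$$
As $\int h^k\vol>0$, the two estimates are incompatible for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Enumerate the types. By Proposition~\ref{prop:exc}, there are integers
$t_j\geq0$ with $t_j\to\infty$, and patterns $\zeta_j\in\Xi_j$, such that $\zeta_j$
is not exceptional for any of the first $t_j$ types. For a set $J$ of positive
integers, let $f^J$ be the tuple whose code is $\zeta_j$ at the levels $j\in J$ and
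$0$ at all other levels.

Choose a family of continuum many infinite sets of positive integers, any two of
which have finite intersection. For example, enumerate $\bQ$, and for each real
number take a sequence of distinct rationals converging to it. We claim that the
classes $[E_{f^J}]$, for $J$ in this family, are linearly independent.

Suppose that $\sum_{l=1}^\ell q_l[E_{f^{J_l}}]=0$ with distinct $J_l$ and $q_1=1$.
By Propositions~\ref{prop:edge} and~\ref{prop:cert}, the tuples
$f^{J_1},\ldots,f^{J_\ell}$ have a certificate of some type. All sufficiently large
$j\in J_1$ lie outside $J_2,\ldots,J_\ell$. For these $j$ the pattern $\zeta_j$ is
exceptional for that type, contrary to its choice. This proves the claim.

The independence of the classes $[f^J]$ follows from~\eqref{eq:total}. The
regularity and the supports of the tuples were checked in Section~\ref{s:twists}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pi}]
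Take $k=q-2n$ and any $X$. We show that the classes $[E_f]$ just constructed lie in
the image of the Hurewicz map.

Let $E_K\subset E_f$ be the subbundle with fiber $K$. The commuting Hamiltonian
flows trivialize it, relative to $T^k\times\partial K$. Outside $E_K$ and along its
boundary, all holonomy germs are trivial. There the map to $\BG_{2n}^\cR$ factors
through the projection to $X$. So the map on $E_f$ factors through the space $W$
obtained by attaching $E_K$ to $X$ along the projection
$T^k\times\partial K\to\partial K$.

The subspace $W_0=E_K\cup K$ of $W$ is homotopy equivalent to
$T^k_+\wedge S^{2n}$, which is a wedge of spheres. The pair $(W,W_0)$ has no
homology above degree $2n$. Hence every class in $H_{2n+k}(W;\bZ)$ comes from $W_0$
and is spherical.
\end{proof}

\section{Further discussion}\label{s:misc}

Group homology commutes with directed unions, so
$$
H_*(\Symp\Sg;\bZ)=\varinjlim_L H_*(\Symp^{C^L}\Sg;\bZ) \ .
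$$
By Theorem~\ref{th:surface}, the kernel of $\Theta$ is large at every stage of this
system. This does not imply that it is nonzero in the limit. Our argument compares
$\psi(R)^{k+1}$ with $\eta^k$, and it gives no information about chains that are
much less regular than their boundaries. Some restriction of this kind is to be
expected from the method. A dimension count alone cannot work for arbitrary smooth
chains, because Sard's theorem fails on spaces of infinite dimension, as Kupka
showed~\cite{Kupka}.

The tuples constructed for $\cR=C^L$ are smooth, and so they are concrete test cases
for the original problem. If one such pair has a nonzero class in
$H_2(\Symp\Sg;\bQ)$, then that problem has a negative answer.

\begin{problem}
Determine whether all smooth tuples $f^\xi$ bound rationally in $\Symp\Sg$.
\end{problem}

If they do, then the last statement of Theorem~\ref{th:main} suggests asking how
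much regularity has to be given up. For $k=2$ it exhibits tori of class $C^s$ that
do not bound in class $C^r$, whenever $r\leq s<(3r-1)/2$.

\begin{problem}
Given $r>1$, is there a finite $s$ such that the kernel of $\Theta$ in class $C^s$
maps to zero in $H_2(\Symp^{C^r}\Sg;\bQ)$? If so, find the infimum of such $s$.
\end{problem}

Finally, the lower bound on the weights $L_m$ enters through~\eqref{eq:slow} and the
estimates that accompany it. It excludes the Gevrey and the real analytic classes.
In the analytic case our compactly supported twists are not available either.

\begin{problem}
Decide whether Theorem~\ref{th:surface}, without the condition on supports, holds
for Gevrey and for real analytic area-preserving diffeomorphisms.
\end{problem}

\section*{Appendix: Proof of Proposition~\ref{prop:dense}}

Write $N=N_j$, and give $\Xi_j=(\{\pm1\}^k)^N$ the uniform probability measure. Let
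$Z\subset\Xi_j$ have measure at least $e^{-\eps N}$. For a pattern $\zeta$, let
$D(\zeta)$ be the least number of cells at which $\zeta$ must be changed to obtain an
element of $Z$. Changing one cell changes $D$ by at most $1$. The inequality of
bounded differences~\cite{McDiarmid} states that, for any such function and any
$t\geq0$,
$$
\mathbb P\big(D\leq\mathbb E D-t\big)\leq e^{-2t^2/N} \ .
$$
Taking $t=\mathbb ED$, we obtain $\mathbb ED\leq N\sqrt{\eps/2}$.

Let $\sigma_i$ be the map of $\{\pm1\}^k$ that changes the $i$-th sign. Then
$$
\det(\sigma_1y-y,\ldots,\sigma_ky-y)=(-2)^ky_1\cdots y_k \ .
$$
This determinant is $2^k$ on one half of $\{\pm1\}^k$ and $-2^k$ on the other, and
each $\sigma_i$ exchanges the two halves. On the first half put $\tau_i=\sigma_i$
for all $i$. On the second half put $\tau_1=\sigma_2$, $\tau_2=\sigma_1$, and
$\tau_i=\sigma_i$ for $i>2$. Each $\tau_i$ is a bijection of $\{\pm1\}^k$, and
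$$
\det(\tau_1y-y,\ldots,\tau_ky-y)=2^k
$$
for every $y$. Put $\tau_0=\id$, and apply the $\tau_i$ to patterns cell by cell.

These maps preserve the measure on $\Xi_j$. Hence there is a pattern $\zeta$ with
$$
\sum_{i=0}^kD(\tau_i\zeta)\leq\theta N\ ,\qquad\text{where }\
\theta=(k+1)\sqrt{\eps/2} \ .
$$
Choose $\zeta^i\in Z$ nearest to $\tau_i\zeta$. On all but at most $\theta N$ cells,
the determinant in the definition of $\Delta(\zeta^0,\ldots,\zeta^k)$ equals $2^k$.
On the remaining cells its absolute value is at most $2^kk!$. Therefore
$$
\Delta(\zeta^0,\ldots,\zeta^k)\geq2^k\big(1-\theta-k!\,\theta\big)N \ .
$$
This is at least $N$ if $\eps=\eps_k$ is small enough in terms of $k$. \qed

\end{document}
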